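# Sharp Thresholds for Zero, Normal and Super-radiant Modes of Scalar and Spinor Fields in Kerr-anti de Sitter Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when scalar and spinor fields outside a reflecting wall in Kerr-AdS spacetime obey the spectrum condition $p_{\rm H}=\omega-\Omega_{\rm H}m>0$. Under the Hawking-Reall bound $a\ell\le r_{\rm H}^2$ it holds for every wall radius, and there is no zero mode. For spinors this follows from an identity valid in every circular stationary axisymmetric spacetime, for any mass and any axisymmetric MIT or chiral bag. For scalars it follows from an explicit positive energy, which also proves the Neumann conjecture of Holzegel and Warnick. Beyond the bound, the spectrum condition fails at every wall radius for scalars and for spinors with separable walls, and zero modes occur for a dense set of rotation parameters. In that range the frequencies of scalars of non-negative squared mass are real for walls outside $2M/(1+a/\ell)^2$, while a generic wall inside this radius has infinitely many growing modes.

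## 1. Introduction

A rotating black hole can amplify a bosonic wave, and in Kerr-anti de Sitter (AdS) spacetime the boundary at infinity sends the wave back. This effect also threatens the brick wall model [2], where a mirror is placed outside the horizon and the thermodynamics is computed from normal modes. A mode with frequency $\omega$ and azimuthal number $m$ enters the Boltzmann factor through

$$p_{\rm H}=\omega-\Omega_{\rm H}m .$$

The model therefore needs the *spectrum condition*, that $p_{\rm H}>0$ for all particle modes. A mode with $p_{\rm H}=0$ is called a *zero mode*.

Kenmoku, Cho, Shigemoto and Yoon [1] argued that scalar and spinor zero modes do not exist. By continuation in the rotation parameter $a$, they inferred the spectrum condition for all non-extremal Kerr-AdS black holes. Their test for zero modes is local, at the horizon. However, a scalar wave with real $p_{\rm H}\ne0$ oscillates there without decaying, so normal modes require a wall at some radius $b>r_{\rm H}$. For such a wall the existence of zero modes is a global question.

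The closest earlier results are as follows.

- **A.** The horizon generator is timelike throughout the exterior when the Hawking-Reall bound $a\ell\le r_{\rm H}^2$ holds [3]. Without a wall and under the strict bound, Holzegel and Warnick [4] proved boundedness of scalar fields with the Dirichlet condition at infinity. For the Neumann condition they needed small $a$, and conjectured that this restriction is unnecessary. Beyond the bound, Dold [5] constructed zero and growing modes for suitable parameters. Gravitational analogues are studied in [6].
- **B.** With a wall, complex frequencies in asymptotically flat Kerr spacetime were found by the WKB method [7], and critical wall radii were studied in [8].
- **C.** The Dirac energy has no sign, so the usual energy argument does not apply to spinors. The spectrum condition for rotating fermions in an MIT bag has been proved in flat space, for a cylinder [9] and for a ball [10], by estimates on Bessel functions.

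In this paper we show that the conclusion of [1] is true up to the Hawking-Reall bound and false beyond it (Theorems 1, 3 and 4). The spinor part rests on a general theorem that needs neither separation of variables nor a particular metric (Theorem 2). We also prove the conjecture in A, and we find the exact wall radius at which complex frequencies set in (Theorems 1 and 5).

Section 2 treats scalar fields and section 3 treats spinor fields. Section 4 analyses modes of large $m$ beyond the bound. Section 5 is a summary.

## 2. Scalar fields in Kerr-AdS spacetime

In units $\ell=1$ the metric is

$$
ds^2=-\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2+\frac{\rho^2}{\Delta_r}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2, \tag{2.1}
$$

where

$$\Delta_r=(r^2+a^2)(1+r^2)-2Mr,\quad \Delta_\theta=1-a^2\cos^2\theta,\quad \rho^2=r^2+a^2\cos^2\theta,\quad \Xi=1-a^2 .$$

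We use the horizon radius $r_{\rm H}$ and $a$ as parameters. We require $0\le a<1$ and

$$\Delta'_{\rm H}:=\partial_r\Delta_r(r_{\rm H})=3r_{\rm H}^3+(1+a^2)r_{\rm H}-a^2/r_{\rm H}>0 .$$

For fixed $r_{\rm H}$ these conditions define an interval $0\le a<a_{\max}$. The Hawking-Reall bound reads $a\le r_{\rm H}^2$. The wall is at $r=b>r_{\rm H}$. With $r_c=2M/(1+a)^2$ we have two useful expressions:

$$\Delta_r=(r^2-r_{\rm H}^2)^2+\Delta'_{\rm H}(r-r_{\rm H})+(1+a^2+2r_{\rm H}^2)(r-r_{\rm H})^2, \tag{2.2}$$

$$\Delta_r=(r^2-a)^2+(1+a)^2\,r(r-r_c). \tag{2.3}$$

### 2.1 Scalar field equations

Put

$$V=\frac{(r^2+a^2)\omega-a\Xi m}{\sqrt{\Delta_r}},\qquad W=\frac{a\omega\sin^2\theta-\Xi m}{\sqrt{\Delta_\theta}\sin\theta}.$$

A dot denotes $\partial_\omega$. Since $\dot V^2>(r^2+a^2)/(1+r^2)$ and $\Delta_\theta\ge\sin^2\theta$,

$$\inf_{r\ge b}\dot V>a\ge\dot W\ge0 . \tag{2.4}$$

Let $x=\cos\theta$ and $P=(1-x^2)\Delta_\theta$. For $\Phi=e^{-i\omega t+im\phi}u$ with $u=R(r)S(\theta)$, the Klein-Gordon equation of mass $\bar\mu$ is

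$$L_0u=(V^2-W^2)u,\qquad L_0=-\partial_r\Delta_r\partial_r-\partial_xP\partial_x+\bar\mu^2\rho^2 . \tag{2.5}$$

It separates into

$$(-\partial_xP\partial_x+W^2+\bar\mu^2a^2x^2)S=\lambda S,\qquad (\partial_r\Delta_r\partial_r+V^2-\bar\mu^2r^2)R=\lambda R. \tag{2.6}$$

Write $\bar\mu^2=s(s-3)$ with $s>1/2$. At infinity we select the Frobenius solution

$$R=r^{-s}\big(1+O(r^{-2})\big). \tag{2.7}$$

The recursion coefficient at order $k\ge2$ is $k(2s+k-3)\neq0$, so this solution exists and is entire in $(\omega,\lambda)$. The range $s\ge3/2$ gives the Dirichlet condition at infinity, for every mass allowed by the Breitenlohner-Freedman bound. The range $1/2<s<3/2$ gives the Neumann condition.

A *mode* is a solution with $S$ regular at the poles, $R$ as in (2.7), and either $R(b)=0$ or $R'(b)=0$. For real $\omega$ its Klein-Gordon norm is a positive multiple of

$$X=2\int(V\dot V-W\dot W)|u|^2\,dr\,dx .$$

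Particle modes are those with $X>0$.

For real $\Omega$ define $v$ and $w$ by $V=mv$ and $W=-mw$ at $\omega=m\Omega$:

$$v=\frac{(r^2+a^2)\Omega-a\Xi}{\sqrt{\Delta_r}},\qquad w=\frac{\Xi-a\Omega\sin^2\theta}{\sqrt{\Delta_\theta}\sin\theta}.$$

Off the axis, the squared norm of the Killing vector $\xi_\Omega=\partial_t+\Omega\partial_\phi$ is a positive multiple of $v^2-w^2$. Two values of $\Omega$ matter.

(i) For $\Omega=\Omega_{\rm H}=a\Xi/(r_{\rm H}^2+a^2)$ and $a>0$, equation (2.2) gives

$$0<v=\Omega_{\rm H}\frac{r^2-r_{\rm H}^2}{\sqrt{\Delta_r}}<\Omega_{\rm H},\qquad w=\Omega_{\rm H}\frac{r_{\rm H}^2+a^2x^2}{a\sqrt{\Delta_\theta}\sin\theta}\ge\frac{r_{\rm H}^2}{a}\Omega_{\rm H}. \tag{2.8}$$

Thus $|v|<w$ when $a\le r_{\rm H}^2$. This also holds at $a=0$, where $v=0$.

(ii) For $\Omega=\Omega_*:=1-a$,

$$v=\Omega_*\frac{r^2-a}{\sqrt{\Delta_r}},\qquad w=\Omega_*\frac{1+ax^2}{\sqrt{\Delta_\theta}\sin\theta}\ge\Omega_* .$$

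By (2.3), $|v|<w$ for $r>r_c$.

The two values are related by

$$\Omega_{\rm H}-\Omega_*=\frac{(1-a)(a-r_{\rm H}^2)}{r_{\rm H}^2+a^2}. \tag{2.9}$$

### 2.2 Positivity of energy

We need the sign of $E=\int\bar uL_0u\,dr\,dx$, which is not evident when $\bar\mu^2<0$. We use the twisted derivatives of [4, 11] with a new twisting function. Let

$$q=\min(s,3/2),\qquad G=r(r^2+a^2)-r_{\rm H}(r_{\rm H}^2+a^2),\qquad H=-a^2x(1-x^2).$$

Direct calculation gives

$$qG'-\frac{q^2G^2}{\Delta_r}+q(q-3)r^2=qa^2+q^2\Big(r^2-\frac{G^2}{\Delta_r}\Big),$$

$$qH'-\frac{q^2H^2}{P}+q(q-3)a^2x^2=-qa^2+q^2\frac{\Xi a^2x^2}{\Delta_\theta}.$$

We integrate by parts and complete the squares. The terms $\pm qa^2$ cancel, and

$$
E=\int\Big\{\Delta_r\Big|u_r+\frac{qG}{\Delta_r}u\Big|^2+P\Big|u_x+\frac{qH}{P}u\Big|^2+U|u|^2\Big\}dr\,dx+qG(b)\int|u(b,x)|^2dx, \tag{2.10}
$$

where

$$U=q^2\Big(r^2-\frac{G^2}{\Delta_r}+\frac{\Xi a^2x^2}{\Delta_\theta}\Big)+(s-q)^2\rho^2 .$$

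The boundary term at infinity is $\bar u(\Delta_ru_r+qGu)$. By (2.7) it is $O(r^{1-2s})$ for $s\le3/2$ and $O(r^{3-2s})$ for $s>3/2$, so it vanishes. The terms at $x=\pm1$ vanish because $P=H=0$ there.

In appendix A we prove that

$$r^2\Delta_r-G^2\ge\Xi\,r^2(r-r_{\rm H})^2\qquad\text{for } r\ge r_{\rm H},\ a\le r_{\rm H}. \tag{2.11}$$

Since $G(b)>0$, it follows that $E>0$ whenever $a\le r_{\rm H}$. This includes the Hawking-Reall range, where $a^2\le a\le r_{\rm H}^2$. If $\bar\mu^2\ge0$, ordinary integration by parts gives $E>0$ for every $a$.

### 2.3 Non-existence of zero modes and the spectrum condition

Write $\omega=m\Omega+p$ with $\Omega$ real and $p$ possibly complex. Multiplying (2.5) by $\bar u$ and integrating gives $\mathcal Ap^2+2\mathcal Bp=\mathcal C$, with the real coefficients

$$\mathcal A=\int(\dot V^2-\dot W^2)|u|^2,\quad \mathcal B=m\int(v\dot V+w\dot W)|u|^2,\quad \mathcal C=E+m^2\int(w^2-v^2)|u|^2 .$$

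By (2.4), $\mathcal A>0$. If also $\mathcal C>0$, then $p$ is real and non-zero. Moreover $X=2(\mathcal Ap+\mathcal B)$, so

$$pX=\mathcal Ap^2+\mathcal C>0 .$$

Taking $\Omega=\Omega_{\rm H}$ and $\Omega=\Omega_*$ in turn, we obtain the following.

**Theorem 1.** *Let $s>1/2$, with a Dirichlet or Neumann wall.*

1. *If $a\le r_{\rm H}^2$, then for every $b>r_{\rm H}$ all frequencies are real, there is no zero mode, and $p_{\rm H}$ has the sign of the norm.*
2. *If $b\ge r_c$, and either $\bar\mu^2\ge0$ or $a\le r_{\rm H}$, then all frequencies are real and $\omega-\Omega_*m$ has the sign of the norm.*

The same computation applies to the black hole without a wall. Suppose $a<r_{\rm H}^2$ and $1/2<s<3/2$. Let $L$ be the Klein-Gordon operator restricted to functions invariant under $\xi_{\Omega_{\rm H}}$, with the Neumann condition at infinity. Holzegel and Warnick [4, sections 4 and 5] proved that $L$, suitably weighted, has discrete spectrum. They also proved that smooth solutions are uniformly bounded in time if its lowest eigenvalue is positive.

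Consider

$$u_0=\Delta_\theta^{-s/2}\exp\Big(-s\int_{r_{\rm H}}^r\frac{G}{\Delta_r}\,dr\Big).$$

This function is positive, and it is smooth on the horizon because $G(r_{\rm H})=0$. At infinity it equals ${\rm const}\cdot\Delta_\theta^{-s/2}r^{-s}(1+O(r^{-2}))$, so it obeys the Neumann condition. The identities of section 2.2 say that $L_0u_0=Uu_0$. Twisting by $u_0$, the quadratic form of $L$ becomes

$$\int\Big(u_0^2\,g^{\mu\nu}\partial_\mu(\psi/u_0)\,\partial_\nu(\psi/u_0)+\rho^{-2}U\psi^2\Big)\sqrt{-g}\,d^3x .$$

The first term is non-negative, because the gradient is orthogonal to the timelike vector $\xi_{\Omega_{\rm H}}$. The second is positive by (2.11). Hence the lowest eigenvalue is positive.

**Corollary.** *The conjecture of [4, section 5] holds. With the Neumann condition at infinity, smooth solutions are uniformly bounded on every Kerr-AdS black hole with $a<1$ and $a<r_{\rm H}^2$, for all $-9/4<\bar\mu^2<-5/4$.*

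## 3. Spinor fields in Kerr-AdS spacetime

The argument of this section works for any *circular* stationary axisymmetric metric,

$$ds^2=g_{tt}dt^2+2g_{t\phi}dt\,d\phi+g_{\phi\phi}d\phi^2+g_{AB}dx^Adx^B . \tag{3.1}$$

Here the coefficients depend only on the two meridional coordinates $x^A$, the metric is regular on the axis, and the slices of constant $t$ are spacelike.

Choose an invariant tetrad with $e^0,e^2$ spanned by $dt,d\phi$, and $e^1,e^3$ spanned by the $dx^A$. We take $e_0$ future directed and continuous up to the axis. Define $D$ by $e^0\wedge e^2=D\,dt\wedge d\phi$, oriented so that $D>0$ off the axis. Tetrad indices $A$ take the values $1,3$.

### 3.1 The Dirac equation and bag conditions

As in [1], the Dirac equation is $(\gamma^\mu\nabla_\mu+\bar\mu)\Psi=0$. The matrix $\gamma^0$ is anti-Hermitian with square $-1$. The matrices $\gamma^1,\gamma^2,\gamma^3,\gamma_5$ are Hermitian with square $1$. The mass $\bar\mu$ may be any smooth real function of $x^A$. The conserved current has components

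$$J^0=\Psi^\dagger\Psi,\qquad J^i=\Psi^\dagger\gamma^i\gamma^0\Psi\quad(i=1,2,3).$$

It is future directed and causal, and it vanishes only where $\Psi=0$.

The spin connection contributes two terms [1, eq. (3.3)]. One is $\frac12\gamma^i\,{\rm div}\,e_i$. The other is a real multiple of the three-form $\eta_{ij}e^i\wedge de^j$ contracted with gamma matrices. For (3.1) we have ${\rm div}\,e_0={\rm div}\,e_2=0$, and the three-form is a combination of the $e^A\wedge e^0\wedge e^2$.

Let $\Psi\propto e^{-i\omega t+im\phi}$, where $m$ is half an odd integer. Write $-\omega\,dt+m\,d\phi=k_0e^0+k_2e^2$. The Dirac equation becomes

$$\sum_A\gamma^A\Big(e_A+\tfrac12{\rm div}\,e_A+B_A\gamma^0\gamma^2\Big)\Psi+i(k_0\gamma^0+k_2\gamma^2)\Psi+\bar\mu\Psi=0, \tag{3.2}$$

with real functions $B_A$.

On an axisymmetric wall with unit normal $n$, put $\gamma^n=n_A\gamma^A$. A *bag condition* is

$$\mathcal M\Psi=\Psi,\qquad \mathcal M=e^{-i\alpha\gamma_5}\gamma^n, \tag{3.3}$$

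where the chiral angle $\alpha$ is any real axisymmetric function on the wall. The MIT conditions are $\alpha=0,\pi$. The matrix $\mathcal M$ is Hermitian and $\mathcal M^2=1$. A *mode* is a non-zero solution of (3.2) and (3.3) that is smooth up to the wall and on the axis.

### 3.2 Non-existence of zero modes for spinor fields

Let $\omega=m\Omega$ be real, and put $\xi=\xi_\Omega$. Contracting $e^0\wedge e^2=D\,dt\wedge d\phi$ with $\xi$ gives

$$k_2=m\xi^0/D,\qquad k_0=-m\xi^2/D .$$

Multiply (3.2) on the left by $\Psi^\dagger\gamma^2$ and take the imaginary part.

- The mass term drops out, because $\gamma^2$ is Hermitian.
- The $B_A$ terms drop out, because $\gamma^2\gamma^A\gamma^0\gamma^2=\gamma^A\gamma^0$ is Hermitian.
- The matrices $-i\gamma^2\gamma^A$ are Hermitian. The terms with $e_A$ and ${\rm div}\,e_A$ therefore give $\frac12{\rm div}\,Y$, where $Y=\sum_A(-i\Psi^\dagger\gamma^2\gamma^A\Psi)\,e_A$.
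- The remaining terms give $k_0J^2+k_2J^0=-m\,g(\xi,J)/D$.

Thus

$$ {\rm div}\,Y=\frac{2m}{D}\,g(\xi,J). \tag{3.4}$$

The vector $Y$ is the meridional part of the axial current, turned through a right angle. One can view (3.4) as a component of the Belinfante-Rosenfeld relation between the canonical stress tensor and the spin density. What matters here is that its right-hand side can have a fixed sign.

The matrices $\gamma^2\gamma^n$ and $\gamma^n\gamma^0$ commute with $\gamma_5$ and anticommute with $\gamma^n$. Hence both anticommute with $\mathcal M$. Writing $\Psi_\pm=\frac12(1\pm\mathcal M)\Psi$, we obtain

$$|Y^n|,\ |J^n|\le2|\Psi_+||\Psi_-| . \tag{3.5}$$

So both fluxes vanish on a wall obeying (3.3), whatever the chiral angle.

Now integrate (3.4) over a compact connected bag, with a thin tube around the axis removed. Since $Y$ is bounded, the flux through the tube tends to zero with its radius. Suppose $\xi$ is timelike on a dense subset of the bag. Then $g(\xi,J)$ has one sign, and it is non-zero wherever $\xi$ is timelike and $\Psi\neq0$. As $m\ne0$, we conclude that $\Psi=0$.

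**Theorem 2.** *In a circular stationary axisymmetric spacetime, consider a compact connected axisymmetric bag with smooth boundary, any real mass function and any chiral angle. If $\partial_t+\Omega\partial_\phi$ is timelike on a dense subset of the bag, then no spinor mode has $\omega=m\Omega$.*

For example, in flat space every axisymmetric bag contained in a cylinder of radius $R_0$ has $|\omega|>|m|/R_0$. This is the inequality found for the cylinder in [9], and it extends the result of [10] from the ball to all axisymmetric shapes. The theorem also applies between mirrors in Kerr or Kerr-Newman spacetime, for a neutral field.

In Kerr-AdS spacetime the area factor in the flux through a large sphere is $O(r^3)$. We call a mode *reflecting at infinity* if, for some matrix $\mathcal M$ of the form (3.3),

$$r^3|\Psi_+||\Psi_-|\to0\quad\text{uniformly as } r\to\infty . \tag{3.6}$$

This includes the usual modes $\Psi\sim r^{-3/2-\bar\mu}$, as we check in section 4.3. By (3.5), the fluxes of $Y$ and $J$ vanish at infinity, so the proof of Theorem 2 applies.

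Conservation of $J$ also gives ${\rm Im}\,\omega\int J^t\sqrt{-g}\,d^3x=0$. Here $J^t>0$ wherever $\Psi\ne0$, since $g^{tt}=-(\dot V^2-\dot W^2)/\rho^2<0$. So all frequencies are real.

The Dirac norm is always positive. We therefore follow [1] and call a mode a particle mode if it lies on a continuous branch $\omega(a)$ with $\omega(0)>0$, at fixed $r_{\rm H}$ and wall. By (2.8), $\xi_{\Omega_{\rm H}}$ is timelike for $a\le r_{\rm H}^2$, so no branch can cross $p_{\rm H}=0$ in that range.

**Theorem 3.** *Let $a\le r_{\rm H}^2$. For every mass, every smooth axisymmetric wall outside the horizon and every bag condition, spinor modes that are reflecting at infinity have real frequency and $p_{\rm H}\ne0$. Particle modes have $p_{\rm H}>0$.*

## 4. Zero and super-radiant modes beyond the Hawking-Reall bound

Let $r_{\rm H}<1$ and $r_{\rm H}^2<a<a_{\max}$. Then $\Omega_*<\Omega_{\rm H}$ by (2.9). Evaluating (2.3) at $r_{\rm H}$ and at $\sqrt a$ shows that $r_{\rm H}<r_c<\sqrt a$.

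As in [5], we use large positive $m$. The letters $c$ and $C$ denote positive constants independent of $m$.

### 4.1 Counting of eigenvalues

Let $\omega=m\Omega$ with $\Omega_*\le\Omega\le\Omega_{\rm H}$. Then $w\ge c/\sin\theta$. In the variable $d\tau=d\theta/\sqrt{\Delta_\theta}$, the angular operator in (2.6) is unitarily equivalent to

$$-\partial_\tau^2+m^2w^2+O(\sin^{-2}\theta).$$

It therefore lies between the two operators $-\partial_\tau^2+(m^2\pm C)w^2$. Let $\lambda_0<\lambda_1<\cdots$ be its eigenvalues. The one-dimensional Weyl law [12] gives

$$\frac1m\#\{j:\lambda_j<m^2h^2\}\to n(\Omega,h):=\frac1\pi\int(h^2-w^2)_+^{1/2}\,d\tau . \tag{4.1}$$

The convergence is locally uniform in $(\Omega,h)$. Indeed, the counts for the comparison operators are monotone in both variables, and the limit is continuous.

For $h=\Omega$ the integral can be evaluated. Put $\sin\Theta=\sin\theta/\sqrt{\Delta_\theta}$. Then

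$$\Omega^2-w^2=\frac{\Xi}{\Delta_\theta}\Big((\Omega+a)^2-\frac1{\sin^2\Theta}\Big),\qquad d\Theta=\frac{\sqrt\Xi}{\Delta_\theta}d\theta .$$

Since $\int_0^\pi(k^2-\sin^{-2}\Theta)_+^{1/2}d\Theta=\pi(k-1)$ for $k\ge1$, we find

$$n(\Omega,\Omega)=\Omega-\Omega_* . \tag{4.2}$$

Next let $T=-\partial_r\Delta_r\partial_r+\bar\mu^2r^2$ on $L^2(b,\infty)$, with the wall condition and the branch (2.7). This is a self-adjoint Sturm-Liouville operator with discrete spectrum. The radial part of the computation leading to (2.10) gives $T\ge-C$, locally uniformly in $(a,b)$.

For real $\omega$, let $\hat\lambda$ be the largest eigenvalue of $V^2-T$. It is the largest zero in $\lambda$ of $R(b)$ or $R'(b)$. These zeros are real, simple and locally uniformly bounded above. Hence $\hat\lambda$ is analytic in $(\omega,a,b)$. The simple eigenvalues $\lambda_j$ are likewise analytic in $(\omega,a)$.

The bound on $T$ gives $\hat\lambda\le m^2\sup v^2+C$. A fixed test function, supported where $v^2$ is close to its supremum, gives the matching lower bound. Thus, locally uniformly in $(\Omega,b)$,

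$$\hat\lambda/m^2\to h^2,\qquad h=\sup_{r\ge b}|v|=\max\{\Omega,\,-v(b)\}. \tag{4.3}$$

To see the last equality, write $v=\Omega(r^2-r_\Omega^2)/\sqrt{\Delta_r}$ with $r_\Omega\ge r_{\rm H}$. By (2.2), $-v$ is positive and decreasing for $r<r_\Omega$. For $r\ge r_\Omega$ we have $0\le v<\Omega$, and $v\to\Omega$ at infinity.

Every zero of $F_j=\lambda_j-\hat\lambda$ gives a scalar mode. Let $N_m(\Omega)$ be the number of $j$ with $F_j<0$. Then (4.1) and (4.3) give

$$N_m(\Omega)/m\to\nu(\Omega,b):=n\big(\Omega,\max\{\Omega,-v(b)\}\big). \tag{4.4}$$

The inequality $-v(b)\le\Omega$ is equivalent to

$$\Omega\ge\Omega_0(b):=\frac{a\Xi}{b^2+a^2+\sqrt{\Delta_r(b)}} .$$

In that range $\nu=\Omega-\Omega_*$, by (4.2). The function $\Omega_0$ is strictly decreasing, with $\Omega_0(r_{\rm H})=\Omega_{\rm H}$ and $\Omega_0(r_c)=\Omega_*$.

### 4.2 Scalar fields

*Zero modes.* Fix $r_{\rm H}$ and $b$. By (4.4), $N_m(\Omega_{\rm H})/m$ tends to the rational function (2.9), which is not constant on any interval of $a$. Every subinterval of $(r_{\rm H}^2,a_{\max})$ therefore contains points $a_1,a_2$ at which $N_m(\Omega_{\rm H})$ differs for all large $m$. Some $F_j(m\Omega_{\rm H})$ then vanishes between them, and this gives a zero mode.

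For fixed $m$ and $j$, the function $R(b)$ or $R'(b)$, evaluated at $\omega=m\Omega_{\rm H}$ and $\lambda=\lambda_j$, is analytic in $a$. By Theorem 1 it is non-zero for $a\le r_{\rm H}^2$. So zero modes occur for only countably many $a$.

*Particle modes with $p_{\rm H}<0$.* Now fix $a$ as well. Choose $\Omega_1$ with

$$\max\{\Omega_*,\ a\Xi/(b^2+a^2)\}<\Omega_1<\Omega_{\rm H}.$$

For $\Omega_1\le\Omega\le\Omega_{\rm H}$ we have $v>0$ on $[b,\infty)$. Hence

$$N_m(\Omega_{\rm H})-N_m(\Omega_1)=(\Omega_{\rm H}-\Omega_1)m+o(m).$$

At least this many of the $F_j$ have a zero with $m\Omega_1\le\omega<m\Omega_{\rm H}$. The corresponding modes have

$$X=2m\int(v\dot V+w\dot W)|u|^2>0 .$$

They are particle modes with $\omega>0$ and $p_{\rm H}<0$, which is "type 1" in the terminology of [1].

### 4.3 Spinor fields

Take a constant mass $\bar\mu\ge0$. We use the separation of variables of [13, 14], in the form of [1, eqs. (3.8)-(3.16)]. There

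$$\Psi=e^{-i\omega t+im\phi}(\Delta_r\Delta_\theta\rho^2\sin^2\theta)^{-1/4}F .$$

The spinor $F$ is the chiral rotation, through half of $\arg(r+ia\cos\theta)$, of a spinor $f$ with chiral parts $(R_1S_1,R_2S_2)$ and $(R_2S_1,R_1S_2)$. The equations are

$$H_\theta S=\kappa S,\qquad H_\theta=-i\sigma_2\partial_\tau+W\sigma_1-a\bar\mu\cos\theta\,\sigma_3,$$

$$(\sqrt{\Delta_r}\,\partial_r-iV)R_1=(\kappa-i\bar\mu r)R_2,\qquad(\sqrt{\Delta_r}\,\partial_r+iV)R_2=(\kappa+i\bar\mu r)R_1 .$$

The condition $R_1=\pm iR_2$ is equivalent to $\gamma^3f=\pm f$. At $r=b$ it is therefore a bag condition (3.3). We call these two conditions the *separable walls*.

The operator $H_\theta$ is self-adjoint with discrete spectrum [14]. Its eigenvalues $\kappa_j$ are simple and analytic in $(\omega,a)$, and $|\dot\kappa_j|\le a$ by (2.4). Since $\sigma_1H_\theta+H_\theta\sigma_1=2W$, at $\omega=m\Omega_{\rm H}$ we have

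$$|\kappa_j|\ge m\min w>0 . \tag{4.5}$$

Moreover,

$$H_\theta^2=-\partial_\tau^2+W^2-\sigma_3\partial_\tau W+O(1),\qquad|\partial_\tau W|\le Cmw^2 .$$

The comparison used for (4.1) now gives

$$\#\{j:|\kappa_j|<mh\}=2m\,n(\Omega_{\rm H},h)+o(m). \tag{4.6}$$

At infinity we select the Frobenius solution

$$R_1=\bar R_2=r^{-\bar\mu}\big(e^{i\pi/4}+O(1/r)\big).$$

With $\mathcal M=\gamma^3$ it has $\Psi_+=O(r^{-3/2-\bar\mu})$ and $\Psi_-=O(r^{-5/2-\bar\mu})$, so it satisfies (3.6).

Write $R_1=\varrho e^{i\varphi/2}$ with $\varphi(\infty)=\pi/2$. The radial equations give

$$\tfrac12\sqrt{\Delta_r}\,\varphi'=V-\kappa\sin\varphi-\bar\mu r\cos\varphi, \tag{4.7}$$

$$\tfrac12\sqrt{\Delta_r}\,(\varrho^2\cos\varphi)'=\varrho^2(\kappa-V\sin\varphi),\qquad \tfrac12\sqrt{\Delta_r}\,(\varrho^2\dot\varphi)'=\varrho^2(\dot V-\dot\kappa\sin\varphi). \tag{4.8}$$

A separable wall requires $\varphi(b)\equiv\pm\pi/2$ modulo $2\pi$. We use three properties of $\varphi(b)$.

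**(a)** *If $|\kappa|>|V|$ on $[b,\infty)$, then $-\pi/2<\varphi(b)<3\pi/2$.*

By (4.8), $\varrho^2\cos\varphi$ is strictly monotone. It tends to $0$ at infinity, so $\cos\varphi\ne0$ at every finite radius. The claim follows from $\varphi(\infty)=\pi/2$.

**(b)** *If $V>0$ on $[b,\infty)$ and $V-|\kappa|\ge K$ on a fixed compact interval, then $\varphi(b)\le C-cK$.*

By (4.7), $\varphi$ increases by at least $cK-C$ across that interval. At the levels where $\cos\varphi=0$ and $\kappa\sin\varphi=-|\kappa|$, we have $\varphi'>0$. These levels recur with period $2\pi$, so $\varphi$ cannot decrease by more than $2\pi$ on either side of the interval. This proves (b). Similarly, if $V<0$ and $|V|-|\kappa|\ge K$, then $\varphi(b)\ge cK-C$.

**(c)** *For each $j$, $\varphi(b)$ decreases strictly from $+\infty$ to $-\infty$ as $\omega$ runs over the real line.*

By (2.4), $\dot V>|\dot\kappa|$. So $\varrho^2\dot\varphi$ increases to its limit $0$ at infinity, and hence $\dot\varphi(b)<0$. The limits follow from (b), because $|V|-|\kappa|\to\infty$ uniformly as $|\omega|\to\infty$.

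From now on $\varphi(b)$ is evaluated at $\omega=m\Omega_{\rm H}$.

*Zero modes.* In any subinterval of $(r_{\rm H}^2,a_{\max})$, choose $a_1,a_2$ such that (2.9) is smaller at $a_1$ than at $a_2$. By (4.2) and (4.6), for some $\delta>0$ and all large $m$ there is an index $j$ with

$$|\kappa_j|\ge m\Omega_{\rm H}\ \text{ at }a_1,\qquad|\kappa_j|<(1-\delta)m\Omega_{\rm H}\ \text{ at }a_2 .$$

Recall that $0<v<\Omega_{\rm H}$ and $v\to\Omega_{\rm H}$ at infinity. So (a) applies at $a_1$, while (b) gives $\varphi(b)\le C-cm$ at $a_2$. Between these points $\varphi(b)$ takes every value modulo $2\pi$, and zero modes result.

For each $m$ and $j$, the function $\cos\varphi(b)$ is analytic in $a$. It is non-zero for $a\le r_{\rm H}^2$ by Theorem 3. So again only countably many $a$ occur.

The existence argument also covers the two conditions proposed in [1, eq. (3.22)], when these are imposed at $r=b$. They prescribe $\varphi(b)$ to be $\arg(\kappa-i\bar\mu r_{\rm H})$ or that angle plus $\pi$. By (4.5), this angle varies by less than $\pi$.

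*Particle modes with $p_{\rm H}<0$.* By (c), each $j$ and each level $\varphi_0$ allowed by the wall define a continuous branch $\omega(a)$. On it, $p_{\rm H}>0$ exactly when $\varphi_0<\varphi(b)$.

At $a=0$, (a) and (4.5) show that all levels $\varphi_0\le-\pi/2$ are particle branches. For any $a>r_{\rm H}^2$ and all large $m$, (4.6) and (b) provide an index $j$ with $\varphi(b)\le C-cm$. A number of particle branches proportional to $m$ then have $p_{\rm H}<0$.

Together with section 4.2, this proves the converse of Theorems 1 and 3.

**Theorem 4.** *Fix $r_{\rm H}<1$ and any $b>r_{\rm H}$. Consider either a scalar field with $s>1/2$ and a Dirichlet or Neumann wall, or a spinor field with $\bar\mu\ge0$, a separable wall and the above condition at infinity.*

1. *The values of $a$ for which a zero mode exists form a countable dense subset of $(r_{\rm H}^2,a_{\max})$.*
2. *For every $a$ in that interval and all large $m$, at least $cm$ particle modes have $p_{\rm H}<0$.*

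### 4.4 Complex frequencies

Finally we consider scalar fields with $r_{\rm H}<b<r_c$, so that $\Omega_*<\Omega_0(b)<\Omega_{\rm H}$. The mechanism is the collision of two real frequencies, familiar from the Schiff-Snyder-Weinberg effect (see [7]).

On $[\Omega_0(b),\Omega_{\rm H}]$, the function $\nu=\Omega-\Omega_*$ increases with $\Omega$. On $[\Omega_*,\Omega_0(b)]$ we have $h=-v(b)$. There both $h-w$ and $h+w$ decrease strictly with $\Omega$, by (2.4), so $\nu$ decreases strictly. Thus $\nu$ has a unique minimum

$$\nu_0(b)=\Omega_0(b)-\Omega_*>0 ,$$

and this minimum decreases strictly with $b$. Note also that $\nu$ is non-increasing in $b$.

Take any $b_1<b_2$ in $(r_{\rm H},r_c)$. Choose $\nu_1$ with

$$\nu_0(b_2)<\nu_1<\min\{\nu_0(b_1),\ \nu(\Omega_*,b_2)\},$$

and put $j=\lfloor\nu_1m\rfloor$. Consider $F_j$ on the rectangle $m\Omega_*\le\omega\le m\Omega_{\rm H}$, $b_1\le b\le b_2$. By (4.4), for all large $m$:

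- $F_j<0$ on the three sides $b=b_1$, $\omega=m\Omega_*$ and $\omega=m\Omega_{\rm H}$;
- $F_j\ge0$ at the point $(m\Omega_0(b_2),b_2)$.

Let $b_0>b_1$ be the least $b$ at which $F_j$ has a zero in the rectangle, and let $\omega_0$ be such a zero. It lies strictly between $m\Omega_*$ and $m\Omega_{\rm H}$.

The function $F_j$ extends holomorphically in $\omega$ near $\omega_0$, and $F_j(\cdot,b_0)$ is not identically zero. By Hurwitz's theorem, $F_j(\cdot,b)$ has zeros near $\omega_0$ for all $b$ slightly smaller than $b_0$. By the choice of $b_0$, these zeros are not real. They come in conjugate pairs, so one of them has ${\rm Im}\,\omega>0$.

Hence, for each $k$, the walls that carry a growing mode with $m\ge k$ contain a dense open subset of $(r_{\rm H},r_c)$. Baire's theorem gives the following.

**Theorem 5.** *Let $a>r_{\rm H}^2$ and $s>1/2$, with a Dirichlet or Neumann wall. Growing scalar modes exist for a dense open set of $b\in(r_{\rm H},r_c)$, and infinitely many exist for a dense $G_\delta$ set. In particular, the radius $r_c$ in Theorem 1 is sharp.*

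## 5. Summary

We restore the AdS radius $\ell$.

- **S1.** For $a\ell\le r_{\rm H}^2$, scalar and spinor fields have no zero mode and satisfy the spectrum condition, for every wall radius.
- **S2.** The spinor statement holds in any circular stationary axisymmetric spacetime in which the co-rotating Killing vector is timelike in the bag. The shape of the axisymmetric bag, the mass and the chiral angle are arbitrary.
- **S3.** For $a\ell>r_{\rm H}^2$, the spectrum condition fails at every wall radius, and zero modes occur for a countable dense set of $a$. The continuation in $a$ used in [1] is therefore valid exactly up to the Hawking-Reall bound. Beyond it, infinitely many scalar particle modes have Boltzmann factors greater than one, so the brick wall partition function does not exist at any temperature.
- **S4.** Beyond the bound, and for $\bar\mu^2\ge0$, scalar frequencies are real for all walls with $b\ge2M/(1+a/\ell)^2$. A generic wall inside this radius has infinitely many growing modes.
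- **S5.** Without a wall, scalar fields with the Neumann condition at infinity are bounded throughout the range $a\ell<r_{\rm H}^2$, as conjectured in [4].

For spinors, S3 is proved for the separable walls only. The existence of zero modes for the non-separable MIT wall is not treated here. Theorem 5 does not assert that every wall inside $r_c$ is unstable.

## Appendix A. Proof of inequality (2.11)

Put $y=r-r_{\rm H}>0$ and $Q=r_{\rm H}^2+a^2$. Then $G/r=y\,(r+r_{\rm H}+Q/r)$, and (2.2) gives

$$\Delta_r-\frac{G^2}{r^2}=y^2\Big(\Xi+\frac{\Delta'_{\rm H}}{y}-\frac{2Qr_{\rm H}}{r}-\frac{Q^2}{r^2}\Big).$$

For $a\le r_{\rm H}$ we have $Q\le2r_{\rm H}^2$ and

$$\Delta'_{\rm H}-2Qr_{\rm H}=\frac{(1+r_{\rm H}^2)(r_{\rm H}^2-a^2)}{r_{\rm H}}\ge0 .$$

Since $1/y\ge1/r+r_{\rm H}/r^2$, it follows that

$$\frac{\Delta'_{\rm H}}{y}\ge\frac{2Qr_{\rm H}}{r}+\frac{2Qr_{\rm H}^2}{r^2}\ge\frac{2Qr_{\rm H}}{r}+\frac{Q^2}{r^2}.$$

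Therefore $\Delta_r-G^2/r^2\ge\Xi y^2$, which is (2.11).
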